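\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\R}{\mathbf R}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\mx}[1]{{\textstyle\max_{#1}}}

\begin{document}

\title[The maximum rank property]{The maximum rank property characterizes Hessian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum rank estimate for the degenerate real Monge-Amp\`ere equation on a closed Riemannian manifold of dimension $n\geq2$ is shown to hold for all boundary data if and only if the manifold is flat. More generally, among the spaces of potentials defined by a convex elliptic constraint on the Hessian, only those of Hessian manifolds have the maximum rank property. For the Donaldson, K\"ahler and Gursky-Streets equations, the estimate fails for an open and dense set of data.
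\end{abstract}

\maketitle

\section{Introduction}

For a large class of elliptic equations, the Hessian of a convex solution has constant rank \cite{CF,KL,CGM,BG}. When the ellipticity degenerates, the natural question is whether strict convexity passes from the boundary to the interior with a uniform estimate. The classical positive result is Lempert's theorem on the pluricomplex Green function of a convex domain \cite{Lm}. Guan and Phong \cite{GP} posed this \emph{maximum rank problem} for geodesic equations in spaces of potentials. On flat tori of dimension at most two, they proved that the real Monge-Amp\`ere equation and the Donaldson equation preserve a positive lower bound for $\n^2u+g$. They asked what happens for the complex Monge-Amp\`ere equation, and for the real equation on Riemannian manifolds of any dimension.

Much is now known about the complex question. Geodesics in the space of K\"ahler potentials are nondegenerate for toric data \cite{Gd}, and for small or suitably convex data \cite{H1,H2}. In general they are not smooth \cite{LV,DL,Da}. Degenerate solutions were found by Ross and Witt Nystr\"om over the disc \cite{RW}, and recently for geodesic segments by Xiao and Yao \cite{XY} and by Guo and Sheng \cite{GSh}. These three constructions rest on holomorphic curves. As far as we know, the Riemannian question has remained open, and there has been no criterion for deciding which geodesic equations have the maximum rank property. We answer the question and give such a criterion.

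\smallskip
Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $n\geq2$. For a function $u$ on $M\times[0,1]$ we write $u^t=u(\cdot,t)$ and $\dot u=\p_tu$. The symbols $d,\n$ refer to $M$, and $\tilde\n$ refers to the product metric. The Monge-Amp\`ere equation of \cite{GP} is
\begin{equation}\label{MA}
\det(\tilde\n^2u+g)=\e,\qquad \tilde\n^2u+g>0\quad\text{on }M\times[0,1],
\end{equation}
where $g$ is pulled back from $M$. For smooth boundary data $u^0,u^1$ with $\n^2u^j+g>0$, it has a unique smooth solution $u_\e$ \cite{Gb}. As $\e\to0$, these solutions converge uniformly to a function $U$.

\begin{theorem}\label{th1}
{\rm(a)} If $g$ is flat and $\n^2u^j+g\geq\lambda g>0$ for $j=0,1$, then
\[
\n^2u_\e+g\geq(\lambda-C\e)\,g\quad\text{on }M\times[0,1]
\]
for all small $\e$, with $C$ independent of $\e$.

{\rm(b)} If $g$ is not flat, there is a nonempty set of admissible data $(u^0,u^1)$, open in the uniform topology, for each of which
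\[
\min_{M\times[0,1]}\det(\n^2u_\e+g)\leq C\e\quad\text{for all }\e>0 .
\]
For these data there is no $\delta>0$ such that $\n^2U^t+g\geq\delta g$ for all $t$. If no nonempty open subset of $M$ is flat, this set of data is also dense.
\end{theorem}

The inequality for $U^t$ is understood in the sense of distributions along the geodesics of $M$.

\smallskip
Theorem \ref{th1} is one case of a general classification. By a \emph{constraint} we mean a continuous function $G(x,p,X)$ of $(x,p)\in T^*M$ and $X\in S^2T_x^*M$ such that
\begin{enumerate}
\item[(G1)] $G$ is nondecreasing in $X$, and $G(x,p,X+sg)=G(x,p,X)+s$;
\item[(G2)] $G$ is concave in $(p,X)$;
\item[(G3)] $G(x,p,X-s\,\xi\otimes\xi)\to-\infty$ as $s\to+\infty$, for each $\xi\neq0$.
\end{enumerate}
Only the sets $F_{x,p}=\{X:G(x,p,X)\geq0\}$ matter, since $G$ is the largest $s$ with $X-sg\in F_{x,p}$. They form a convex subequation in the sense of \cite{HL}, and (G3) says that no direction is left unconstrained. We write $G[u]=G(x,du,\n^2u)$, and assume that the space of potentials
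\[
\cH=\{u\in C^\infty(M):G[u]>0\}
\]
is not empty. For $u\in\cH$ and $\xi\in T^*_xM$, set
\begin{equation}\label{Q}
Q_u(\xi)=\inf\{c>0:\ \n^2u-c^{-1}\xi\otimes\xi\in F_{x,du}\},\qquad\text{so that}\quad 0\leq Q_u(\xi)\leq\frac{|\xi|^2}{G[u]}.
\end{equation}
The \emph{acceleration} of a smooth path $u^t\in\cH$ is the function $\ddot u-Q_{u}(d\dot u)$, and a \emph{geodesic} is a path with zero acceleration.

This recovers the usual equations. For the constraint $\n^2u+g\geq0$ we have $Q_u(\xi)=(\n^2u+g)^{-1}(\xi,\xi)$, and the solution of \eqref{MA} has acceleration $\e/\det(\n^2u+g)$. The constraint $n+\Delta u\geq0$ gives Donaldson's geodesics in the space of volume forms \cite{D2}. The constraint $\omega+i\p\bar\p u\geq0$ gives the geodesics in the space of K\"ahler potentials \cite{S,D1}.

In each of these cases, a maximum rank estimate uniform in $\e$ produces smooth paths whose acceleration tends to zero. It therefore forces the vanishing of
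\[
\alpha(u^0,u^1)=\inf_u\ \sup_{M\times[0,1]}|\ddot u-Q_u(d\dot u)|,
\]
where $u$ runs over the smooth paths in $\cH$ from $u^0$ to $u^1$. This quantity does not depend on any choice of regularization.

\begin{theorem}\label{th2}
Suppose that the constraint has the form $D^2u\in\cK$. Here $D$ is a torsion-free connection, and the sets $\cK_x\subset S^2T_x^*M$ are locally the images of one set under a smooth family of affine isomorphisms. Then the following are equivalent.
\begin{enumerate}
\item[(1)] Any two elements of $\cH$ are joined by a smooth geodesic in $\cH$.
\item[(2)] {\rm(}Maximum rank property.{\rm)} For any two elements of $\cH$ there are $\delta>0$ and smooth paths joining them, with $G[u^t]\geq\delta$, whose accelerations tend uniformly to zero.
\item[(3)] $\alpha$ vanishes identically on $\cH\times\cH$.
\item[(4)] $D$ is flat and $\cK=\{X:X+\chi\geq0\}$, where $\chi$ is locally of the form $D^2\Psi$.
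\end{enumerate}
\end{theorem}

Condition (4) says that $(M,D)$ is a Hessian manifold \cite{Sh}, and that $\cH$ is the space of potentials of a class of Hessian metrics. So the property holds precisely in the setting where the Legendre transform linearizes the geodesic equation. It fails for every other constraint of this form, among them the $k$-Hessian cones with $k<n$ and the Hermitian and hypercomplex ones.

The negative part of Theorem \ref{th2} is local, and it allows any dependence on the gradient compatible with (G2). Let $\cP$ be the cone of nonnegative symmetric forms, and let
\[
\cU=\{(x,du(x)):x\in M,\ u\in\cH\},
\]
an open subset of $T^*M$. If a constraint reads $(u_{ij}+A_{ij}(x,Du))\geq0$ in local coordinates, with $A$ smooth, we define its \emph{curvature} by
\begin{equation}\label{curv}
\cR_{ijk}=Z_kA_{ij}-Z_jA_{ik},\qquad Z_k=\p_{x_k}-A_{kl}\,\p_{p_l}.
\end{equation}
This is the obstruction to the Frobenius integrability of the system $u_{ij}+A_{ij}=0$.

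\begin{theorem}\label{th3}
Let $G$ be any constraint. Suppose that at some $(x_0,p_0)\in\cU$, one of the following holds:

{\rm(a)} $F_{x_0,p_0}$ is not a translate of $\cP$;

{\rm(b)} near $(x_0,p_0)$ the constraint reads $(u_{ij}+A_{ij})\geq0$ with $A$ smooth, and $\cR(x_0,p_0)\neq0$.

\noindent Then $\alpha>0$ on a nonempty subset $\cO$ of $\cH\times\cH$ which is open in the uniform topology. If such points are dense in $\cU$, then $\cO$ is dense in that topology.
\end{theorem}

We spell out the consequence for three standard equations. The third is due to Gursky and Streets \cite{GS}. In it, $S_u$ is the Schouten tensor of $e^{-2u}g$, admissibility means that $S_u$ lies in the G\aa rding cone $\Gamma_k$, and $T_{k-1}$ is the Newton tensor.

\begin{theorem}\label{th4}
Consider one of the equations
\begin{align}
&\ddot u\,(n+\Delta u)-|d\dot u|^2=\e, && V_u=n+\Delta u;\label{Deq}\\
&(\ddot u-|\p\dot u|^2_{\omega_u})\,V_u=\e, && V_u=\omega_u^{n/2}/\omega^{n/2},\quad \omega_u=\omega+i\p\bar\p u;\label{Keq}\\
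&\ddot u\,\sigma_k(S_u)-T_{k-1}(S_u)(d\dot u,d\dot u)=\e, && V_u=\sigma_k(S_u),\quad n\geq3,\ 2k\leq n.\label{GSeq}
\end{align}
In \eqref{Keq}, $(M,\omega)$ is K\"ahler. For each pair of admissible boundary data in a set which is open and dense in the uniform topology, there is a constant $C$ such that, for every $\e>0$, every smooth admissible solution satisfies
\[
\min_{M\times[0,1]}V_u\leq C\e .
\]
\end{theorem}

For \eqref{Deq} and \eqref{Keq}, the uniform bounds for $\ddot u$ in \cite{CH} and \cite{C} give $V_u\geq c\,\e$ for $\e\leq1$. Thus this trivial lower bound is, for generic data, the true order of $\min V_u$. The data of \cite{GP} for \eqref{Deq} are convex, which is a nongeneric condition.

\smallskip
Our proof rests on a conservation law. Along a path of small acceleration, the velocity $\dot u$ is almost constant on the lines of a flow, so its mountain pass levels cannot move. We construct data for which they must move. The transport of the velocity along smooth K\"ahler geodesics goes back to \cite{S,D1}. Darvas \cite{Da} combined it with Morse theory, and with an inequality of Darvas and Lempert \cite{DL} at a saddle point, to exclude $C^3$ geodesics. That argument is the closest precedent of ours. What is needed here is a version which is stable under uniform perturbations and uses no estimate on the path, together with saddles for all constraints. For curved Monge-Amp\`ere constraints, the saddles come from the fact that the curvature turns the linearized equation into a heat equation. We also use the envelopes and the minimum principle of \cite{K,DR}, and we insert local models into global potentials in the spirit of \cite{LV,Da,XY}.

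Two questions are left open. We show that the limiting weak geodesic degenerates only for \eqref{MA}; the K\"ahler case is in \cite{XY,GSh}. We also do not decide whether $\cR=0$ suffices for the maximum rank property when $A$ is nonlinear in $p$.

\smallskip
In \S2 we reduce the negative results to the existence of a saddle. Saddles are constructed in Proposition \ref{MAsaddle} of \S3 and Proposition \ref{Dsaddle} of \S4. The theorems are deduced in \S5.

\section{The general set-up}

An upper semicontinuous function $v$ is a \emph{subsolution} if $G[\psi](x)\geq0$ whenever $\psi$ is smooth and $v-\psi$ has a local maximum at $x$. For continuous $u^0,u^1$, let $P=P(u^0,u^1)$ be the largest subsolution lying below both. It exists because $\cH\neq\emptyset$, and because the upper semicontinuous regularization of a bounded-above supremum of subsolutions is a subsolution \cite[Lemma 4.2]{CIL}. The map $P$ is monotone and commutes with the addition of a common constant. Hence it is $1$-Lipschitz for the uniform norm.

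Put $\vp=u^1-u^0$, $m=\max\vp$ and $m'=\min\vp$. We call the pair $(u^0,u^1)$ \emph{obstructed} if $m'<0<m$ and there are points $x_-,x_+$ such that
\begin{enumerate}
\item[(O1)] $m-\vp(x_\pm)<m^2/(4(m-m'))$;
\item[(O2)] some compact subset of $\{\vp<0\}$ meets every path from $x_-$ to $x_+$;
\item[(O3)] some path $\Gamma$ from $x_-$ to $x_+$ lies in $\{P<u^1\}$.
\end{enumerate}
By semicontinuity, $u^1-P$ has a positive minimum on $\Gamma$. So these conditions are open in the uniform topology. Let $\cO$ be the set of $(u^0,u^1)\in\cH\times\cH$ such that $(u^0,u^1-\tau)$ is obstructed for some constant $\tau$. It is open. Replacing a path $u$ by $u-\tau t$ changes neither its acceleration nor its spatial derivatives, so we may always take $\tau=0$.

\subsection{The conservation law}

\begin{proposition}\label{law}
Let $(u^0,u^1)$ be obstructed. There is $\gamma>0$ with the following property. No continuous function $w$ on $M\times[0,1]$, convex in $t$ and with $f=\dot w$ continuous, satisfies all of the conditions below:
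\begin{enumerate}
\item[(i)] $|w^j-u^j|\leq\gamma$ for $j=0,1$;
\item[(ii)] $\min_tw^t\leq P+\gamma$;
\item[(iii)] there is a smooth time-dependent vector field on $M$ whose integral curves satisfy $f^t(x(t))\leq f^s(x(s))+\gamma$ for all $s\leq t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $w$ exists. The constants in $O(\gamma)$ below depend only on the pair. Let $\Phi_{s,t}$ be the diffeomorphism obtained by following the flow from time $t$ back to time $s$. The function $f$ is nondecreasing in $t$, and
\begin{equation}\label{basic}
\Big|\vp-\int_0^1f^t\,dt\Big|\leq2\gamma,\qquad f^s\circ\Phi_{s,t}\geq f^t-\gamma\quad(s\leq t).
\end{equation}
In particular $f^0\leq\vp+2\gamma$ and $f^1\geq\vp-2\gamma$. The second inequality in \eqref{basic} then gives
\begin{equation}\label{range}
m'-3\gamma\leq f\leq m+3\gamma .
\end{equation}
Set $t_0=m/(2(m-m'))$, $\eta=m-\min\vp(x_\pm)$ and $\mu=m-\eta/t_0$. By (O1), $\mu>m/2$. For $t\geq t_0$ we have
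$m-\eta-2\gamma\leq t_0f^t(x_\pm)+(1-t_0)(m+3\gamma)$, and therefore
\begin{equation}\label{ends}
f^t(x_\pm)\geq\mu-O(\gamma)\qquad(t\geq t_0).
\end{equation}
We now exhibit five arcs on which $\vp>0$ when $\gamma$ is small.

$\bullet$ Let $y=\Phi_{s,t_0}(x_\pm)$ with $0\leq s\leq t_0$. By \eqref{basic} and \eqref{ends}, $f^t(y)\geq\mu-O(\gamma)$ for all $t\geq s$. With \eqref{range}, this gives
\[
\vp(y)\geq t_0m'+(1-t_0)\mu-O(\gamma)=\frac m2-(1-t_0)\frac{\eta}{t_0}-O(\gamma)>0 .
\]
These two arcs join $x_\pm$ to $\Phi_{0,t_0}(x_\pm)$.

$\bullet$ Let $y=\Phi_{0,t}(x_\pm)$ with $t_0\leq t\leq1$. Then $\vp(y)\geq f^0(y)-2\gamma\geq\mu-O(\gamma)>0$. These two arcs continue to $\Phi_{0,1}(x_\pm)$.

$\bullet$ Let $c=\min_\Gamma(u^1-P)>0$. On $\Gamma$ we have $w^1-\min_tw^t\geq c-2\gamma>0$, so $f^1\geq c-2\gamma$ by convexity in $t$. Hence $\vp\geq c-5\gamma>0$ on $\Phi_{0,1}(\Gamma)$.

Together the arcs join $x_-$ to $x_+$, contrary to (O2).
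\end{proof}

The following minimum principle supplies condition (ii).

\begin{lemma}\label{minp}
If a smooth path $w$ in $\cH$ has positive acceleration, then $\min_tw^t\leq P(w^0,w^1)$.
\end{lemma}

\begin{proof}
It suffices to show that $v=\min_tw^t$ is a subsolution. We have $\ddot w>0$. Extend $w$ smoothly to a slightly larger interval on which this persists. Fix $x$, and let $t_*\in[0,1]$ minimize $w(x,\cdot)$ on $[0,1]$.

If $\dot w(x,t_*)\neq0$, then $v$ equals $w^0$ or $w^1$ near $x$. Otherwise, the minimum $\tilde v$ of $w$ over the larger interval is smooth near $x$, and $\tilde v\leq v$ with equality at $x$. At $(x,t_*)$ we have $d\tilde v=dw$ and $\n^2\tilde v=\n^2w-d\dot w\otimes d\dot w/\ddot w$. Since $\ddot w>Q_w(d\dot w)$, it follows that $G[\tilde v](x)\geq0$. A function touching $v$ from above at $x$ also touches $\tilde v$ from above, and (G1) applies.
\end{proof}

\begin{proposition}\label{accel}
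We have $\alpha>0$ on $\cO$.
\end{proposition}

\begin{proof}
Let $u$ be a smooth path in $\cH$ between the members of an obstructed pair, with acceleration at most $\e$ in absolute value. Then $w=u+\e t(t-1)$ has the same endpoints, and its acceleration lies in $[\e,3\e]$. Conditions (i) and (ii) hold by Lemma \ref{minp}. By \eqref{Q}, $f=\dot w$ satisfies $\dot f\leq K|df|^2+3\e$ for some constant $K$. The size of $K$ plays no role: along the integral curves of $-K\n f$, the derivative of $f$ is at most $3\e$. Proposition \ref{law} therefore forces $3\e>\gamma$.
\end{proof}

\subsection{Reduction to a local problem}

We say that $(x_0,p_0)$ \emph{carries a saddle} if there are smooth functions $q^0,q^1$ near $x_0$ such that
\begin{enumerate}
\item[(S1)] $G[q^j]\geq0$, $q^j(x_0)=0$ and $dq^j(x_0)=p_0$;
\item[(S2)] the Hessian of $q^1-q^0$ at $x_0$ has one positive and $n-1$ negative eigenvalues;
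\item[(S3)] every subsolution $v\leq\min(q^0,q^1)$ defined near $x_0$ has $v(x_0)<0$.
\end{enumerate}

\begin{proposition}\label{strategy}
If some point of $\cU$ carries a saddle, then $\cO\neq\emptyset$. If such points are dense in $\cU$, then $\cO$ is uniformly dense in $\cH\times\cH$.
\end{proposition}

We use two gluing devices. First, fix a smooth even convex function $\rho$ with $\rho(s)=|s|$ for $|s|\geq1$, and set
\[
\mx{\sigma}(a,b)=\tfrac12\big(a+b+\sigma\rho((a-b)/\sigma)\big).
\]
This is nondecreasing in $a$ and $b$, lies between $\max(a,b)$ and $\max(a,b)+\sigma$, and equals $\max(a,b)$ when $|a-b|\geq\sigma$. By (G1) and (G2), $G[\mx\sigma(a,b)]\geq\min(G[a],G[b])$ for smooth functions $a,b$.

Second, for each small $\eta>0$ there is $\beta\in C_c^\infty(\{|y|<\eta\})$ with
\begin{equation}\label{bump}
\beta=\beta(0)+\tfrac12|y|^2\ \text{ near }0,\qquad|\beta|+|D\beta|\leq\eta,\qquad D^2\beta\geq-\eta I .
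\end{equation}
Indeed, take $\beta=-\int_{|y|}^\infty b$, where $b(r)=r$ near $0$, $0\leq b\leq\eta^2$, $b'\geq-\eta$, and $b=0$ for $r\geq\eta/2$. The eigenvalues of $D^2\beta$ are $b'$ and $b/r$.

\begin{proof}[Proof of Proposition \ref{strategy}]
\emph{Step 1.} Let $\tilde u^1\leq\tilde u^0$ be elements of $\cH$ which both equal $u$ near $x_0$, and suppose that $(x_0,du(x_0))$ carries a saddle. We show that $(\tilde u^0,\tilde u^1)$ is a uniform limit of obstructed pairs in $\cH\times\cH$. Taking $\tilde u^0=\tilde u^1$ then proves the first assertion.

Choose coordinates $y=(y_1,y')$ centered at $x_0$ with $q^1-q^0=\frac12(y_1^2-|y'|^2)+O(|y|^3)$. Add $N\beta$ to both functions, with $N$ large and then $\eta$ small. By \eqref{bump} and (G1), they stay in $\cH$ and change arbitrarily little in the uniform norm. After subtracting a common constant, we may thus assume that $u(0)=0$ and $u\geq q^j+|y|^2$ near $0$.

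For small $r$ and $\sigma=r^2/4$, set
\[
u^j=\mx\sigma(u,q^j+2\sigma)\ \text{ in }B_r,\qquad u^j=\tilde u^j\ \text{ outside }B_r .
\]
Then $u^j=u$ near $\p B_r$ and $u^j=q^j+2\sigma$ near $0$. So $u^j$ is smooth, $G[u^j]\geq0$, and $|u^j-\tilde u^j|\leq3\sigma$. By the monotonicity of $\mx\sigma$, the function $\vp=u^1-u^0$ is nonpositive outside $B_r$ and on the compact set
\[
K=\p B_r\cup(B_r\cap\{y_1=0\}).
\]
Let $\Gamma$ be a short segment of the $y_1$-axis centered at $0$, with endpoints $x_\pm$. Then $\vp>0$ on $\Gamma\setminus\{0\}$, and $K$ separates $x_-$ from $x_+$.

Choose $c>0$ with $2c<\vp(x_\pm)$, and replace $u^0$ by $\mx{c/2}(u^0,u^1-c)$. This changes $u^0$ by $O(r^2)$ and preserves $G[u^0]\geq0$. It changes nothing where $\vp\leq c/2$, and it preserves the sign of $\vp$. Now $\vp(x_\pm)=c=\max\vp$, which gives (O1). On $\Gamma\setminus\{0\}$ we have $P\leq u^0<u^1$, and at $0$ we have $P<u^1$ by (S3). This gives (O3).

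Subtracting a small positive constant from $u^1$ preserves (O1) and (O3), and yields (O2). Finally, replace $u^j$ by $(1-\theta)u^j+\theta\psi$, with $\psi\in\cH$ and $\theta>0$ small. The new pair is obstructed, and it lies in $\cH\times\cH$ by (G2).

\emph{Step 2.} Let $(u^0,u^1)\in\cH\times\cH$ be arbitrary, and let $u^1-u^0$ attain its maximum $m$ at $x_1$. For small $\sigma$, put
\[
\tilde u^1=u^1-m+2\sigma,\qquad\tilde u^0=\mx\sigma(u^0,\tilde u^1).
\]
Then $|\tilde u^0-u^0|\leq3\sigma$, and $\tilde u^1\leq\tilde u^0$ with equality near $x_1$. Suppose that the points carrying a saddle are dense in $\cU$. By adding the same $C^2$-small function to $\tilde u^0$ and $\tilde u^1$, we can arrange that $(x_0,d\tilde u^0(x_0))$ carries a saddle for some $x_0$ near $x_1$. Step 1 now applies.
\end{proof}

\section{The Monge-Amp\`ere equation}

\begin{proposition}\label{MAsaddle}
Suppose that near $(x_0,p_0)$ the constraint reads
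\[
W[u]:=(u_{ij}+A_{ij}(x,Du))\geq0
\]
with $A$ smooth, and that $\cR(x_0,p_0)\neq0$. Then $(x_0,p_0)$ carries a saddle.
\end{proposition}

The proof occupies \S\S3.1--3.3. We take $x_0=0$.

\subsection{An approximate solution}

The tensor $\cR_{ijk}$ is antisymmetric in $j,k$, and its cyclic sum is zero. If $\cR_{ijk}\xi^i\xi^j$ vanished for all $\xi$, then $\cR$ would be totally antisymmetric, hence zero. After a linear change of coordinates we may therefore assume that $\cR_{112}(0,p_0)\neq0$.

Let $W'$ be the lower right $(n-1)\times(n-1)$ block of $W$. When $W'>0$, define a vector $\xi$ and a number $S$ by
\[
\xi^1=1,\qquad W\xi=Se_1 .
\]
Then $S=W(\xi,\xi)$ is the Schur complement of $W'$, and $W\geq0$ if and only if $S\geq0$.

The equation $S[h]=|x|^4$ expresses $h_{11}$ in terms of $x$, $Dh$ and the other second derivatives of $h$. Replace $A$ by its Taylor polynomial of degree $4$ at $(0,p_0)$, and solve this equation by the Cauchy-Kovalevskaya theorem. We choose polynomial Cauchy data on $\{x_1=0\}$ so that $h(0)=0$, $Dh(0)=p_0$ and $W[h](0)=\operatorname{diag}(0,1,\dots,1)$. For the original $A$ we then have
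\begin{equation}\label{h}
S[h]=|x|^4+O(|x|^5),\qquad\text{and hence}\quad W[h]\geq0\ \text{ near }0 .
\end{equation}
From now on, $W$ and $\xi$ refer to this function $h$.

\subsection{The drift}

Write $A_{ij,l}$ for $\p A_{ij}/\p p_l$, evaluated at $(x,Dh)$. For a smooth function $\Theta$ with small gradient,
\begin{equation}\label{lin}
W[h+\Theta](\xi,\xi)=S[h]+L\Theta+O(|D\Theta|^2),\qquad L=\xi^i\xi^j(\p_i\p_j+A_{ij,l}\p_l).
\end{equation}
Regarding $\xi$ as a vector field, we have $L=\xi\circ\xi+Y$, where $Y^l=A_{ij,l}\xi^i\xi^j-\xi(\xi^l)$.

\begin{lemma}\label{drift}
At the origin, $W_{kl}Y^l=-\cR_{ijk}\xi^i\xi^j$.
\end{lemma}

\begin{proof}
Differentiating $W$ and using $h_{kl}=W_{kl}-A_{kl}$, we get $\p_kW_{ij}=h_{ijk}+Z_kA_{ij}+A_{ij,l}W_{lk}$. Hence
\[
\p_kW_{ij}-\p_jW_{ik}=\cR_{ijk}+A_{ij,l}W_{lk}-A_{ik,l}W_{lj}.
\]
Contract this with $\xi^i\xi^j$ at the origin, where $W\xi$ and its first derivatives vanish by \eqref{h}. On the left, $\xi^i\xi^j\p_kW_{ij}=0$ and $\xi^i\xi^j\p_jW_{ik}=-W_{lk}\,\xi(\xi^l)$. On the right, the last term drops out. The lemma follows.
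\end{proof}

Since $\xi(0)=e_1$ spans the kernel of $W(0)$ and $\cR_{112}\neq0$, the vectors $\xi(0)$ and $Y(0)$ are linearly independent. We can thus choose coordinates $y=(y_1,y')$ centered at $0$ in which
\begin{equation}\label{heat}
\xi=\p_{y_1},\qquad L=\p_{y_1}^2+Y^l(y)\,\p_{y_l},\qquad Y(0)=\p_{y_2}.
\end{equation}
Define
\[
q^0=h,\qquad q^1=h+\tfrac12(y_1^2-\kappa|y'|^2).
\]
For small $\kappa>0$, the form $W[q^1](0)=W(0)+dy_1^2-\kappa|dy'|^2$ is positive definite. So (S1) and (S2) hold.

\subsection{Two barriers}

Suppose that (S3) fails for a subsolution $v$. Write $z=(z_1,z')$ and $z'=(z_2,z'')$, where $z''$ is absent if $n=2$. For small $r$, set
\[
v_r(z)=r^{-4}(v-h)(rz_1,r^2z').
\]
Then
\begin{equation}\label{vr}
v_r\leq0,\qquad v_r(0)=0,\qquad v_r(0,z')\leq-\tfrac\kappa2|z'|^2 .
\end{equation}

We shall use the following comparison principle. \emph{Let $\psi$ be smooth, with $\psi_{11}+\psi_2<0$ on a compact set $E$. For small $r$, if $v_r\leq\psi$ on $\p E$, then $v_r\leq\psi$ on $E$.} Otherwise $v-h-\Theta$ would have an interior maximum, where $\Theta=r^4\psi(y_1/r,y'/r^2)$. At that point $|y|=O(r)$ and $|D\Theta|=O(r^2)$, so \eqref{h}--\eqref{heat} give
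\[
0\leq r^{-2}\,W[h+\Theta](\xi,\xi)=\psi_{11}+\psi_2+O(r),
\]
which is impossible. The rest is a version of Nirenberg's strong maximum principle \cite{N}, uniform in $r$.

First let $\theta_\pm=\frac14\mp z_1-(z_2-1)^2-|z''|^2$ and $E_\pm=\{\pm z_1\geq0,\ \theta_\pm\geq0\}$. On $E_\pm$ we have $|z_2-1|\leq\frac12$, so
\[
(\p_1^2+\p_2)e^{2\theta_\pm}=4(2-z_2)e^{2\theta_\pm}\geq2 .
\]
Take $\psi=-\frac\kappa8(e^{2\theta_\pm}-1)$. On the curved part of $\p E_\pm$ we have $\psi=0\geq v_r$. On the flat part we have $|z'|\geq\frac12$, so $\psi\geq-\kappa/8\geq v_r$ by \eqref{vr}. Hence $v_r\leq\psi$ on $E_\pm$. In particular, for some $c_1>0$ independent of $r$,
\begin{equation}\label{top}
v_r\leq-c_1\quad\text{on }T=\{z_2=1,\ |z_1|\leq\tfrac18,\ |z''|\leq\tfrac14\}.
\end{equation}

Next let $N=16\pi^2+1$, and set
\[
\zeta=e^{Nz_2}\cos(4\pi z_1)-\tfrac12-16e^N|z''|^2,\qquad E=\{|z_1|\leq\tfrac18,\ z_2\leq1,\ \zeta\geq0\}.
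\]
The set $E$ is compact and contains $0$. On it, $\zeta\leq e^N$ and
\[
\zeta_{11}+\zeta_2=e^{Nz_2}\cos(4\pi z_1)\geq\tfrac12 .
\]
Also $\p E\subset\{\zeta=0\}\cup T$. By \eqref{vr} and \eqref{top}, the comparison principle applies to $\psi=-c_1e^{-N}\zeta$. It gives $v_r(0)\leq\psi(0)<0$, contrary to \eqref{vr}. This proves Proposition \ref{MAsaddle}.

\subsection{The limit $\e=0$}

In the rest of this section the constraint is $\n^2u+g\geq0$.

For $\e$ in a bounded range and $K$ large, $(1-t)u^0+tu^1+Kt(t-1)$ is a subsolution of \eqref{MA}. This is the hypothesis under which \cite{Gb} gives the smooth solution $u_\e$. The solution lies between this subsolution and $(1-t)u^0+tu^1$, so $|\dot u_\e|\leq C$ by convexity in $t$. The inequality $\n^2u_\e+g>0$ gives $|du_\e|\leq\operatorname{osc}u_\e+\frac12$. By comparison, $u_\e$ increases as $\e$ decreases. It therefore converges uniformly to a Lipschitz function $U$, with the following properties.
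\begin{enumerate}
\item[(U1)] Along a geodesic of $M\times[0,1]$ whose projection to $M$ has speed $c$, we have $U''\geq-c^2$.
\item[(U2)] If $\tilde\n^2\psi+g>0$ on a closed cylinder and $U\geq\psi$ on its boundary, then $U\geq\psi$ on the cylinder.
\item[(U3)] $\min_tU^t\leq P(u^0,u^1)$.
\end{enumerate}
Here (U2) holds because $u_\e-\psi$ has no interior minimum when $\e$ is small, and (U3) follows from Lemma \ref{minp}.

Let $\p U^t(x)$ be the set of $p$ such that $U^t(\exp_x\xi)\geq U^t(x)+\langle p,\xi\rangle-\frac12|\xi|^2$ for all $\xi$. These sets are nonempty, convex and uniformly bounded. Their graph is closed in $(x,t,p)$, and they reduce to $\{dU^t(x)\}$ at points of differentiability.

\begin{lemma}\label{affine}
Suppose that $\n^2U^t+g\geq\delta g$ for all $t$, where $0<\delta\leq1$. There is $s_0>0$ such that, if $0<t_2-t_1\leq s_0$ and $\p U^{t_1}(x)\cap\p U^{t_2}(x)\neq\emptyset$, then $U(x,\cdot)$ is affine on $[0,1]$.
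\end{lemma}

\begin{proof}
Let $p$ be a common element, let $s=t_2-t_1$, and use normal coordinates $\xi$ at $x$. For $0\leq c\leq1$ put
\[
\ell_c=\langle p,\xi\rangle-\tfrac12(1-c)|\xi|^2,\qquad\text{so that}\quad\n^2\ell_c+g=cg+O(|\xi|)
\]
uniformly in $x$ and $p$. Let $\Lambda(t)$ be the affine function which agrees with $U(x,t)$ at $t_1$ and $t_2$. By hypothesis, $U\geq\ell_\delta+\Lambda$ at these two times.

Fix $r$, independent of $x$ and $p$, with $\n^2\ell_{\delta/2}+g>0$ for $|\xi|\leq r$. Since $U$ is Lipschitz, we have
\begin{equation}\label{cyl}
U\geq\ell_{\delta/2}+\Lambda
\end{equation}
on the boundary of $\{|\xi|\leq r\}\times[t_1,t_2]$, provided $s\leq s_0$ with $s_0$ a small multiple of $\delta r^2$. Apply (U2) to $\ell_{\delta/2}+\Lambda+\eta(t-t_1)(t-t_2)$ and let $\eta\to0$. This proves \eqref{cyl} on the whole cylinder. By convexity in $t$, it follows that $U(x,\cdot)=\Lambda$ on $[t_1,t_2]$.

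By (U1), the function $J=U-\ell_0-\Lambda$ is convex on each segment issuing from $(0,\frac12(t_1+t_2))$, and it vanishes at that point. On the segment to any $(\xi,t)$ with $|\xi|\leq r$, the point with parameter $s/2$ lies in the cylinder. There $J\geq\frac\delta4(s/2)^2|\xi|^2$ by \eqref{cyl}. So $J(\xi,t)\geq c|\xi|^2$ with $c=\delta s/8$, that is,
\[
U-\ell_c-\Lambda\geq\tfrac c2|\xi|^2\qquad(|\xi|\leq r,\ 0\leq t\leq1).
\]
Choose $r'\leq r$ with $\n^2\ell_c+g>0$ for $|\xi|\leq r'$. If $U(x,1)>\Lambda(1)$, then for small $\eta>0$ we have $U\geq\ell_c+\Lambda+\eta(t-t_1)^2$ on the boundary of $\{|\xi|\leq r'\}\times[t_1,1]$. This inequality fails at $(0,t_2)$, contrary to (U2). Hence $U(x,1)=\Lambda(1)$, and in the same way $U(x,0)=\Lambda(0)$. Since $U(x,\cdot)$ is convex and at least $\Lambda$, it equals $\Lambda$.
\end{proof}

\begin{proposition}\label{weak}
If $(u^0,u^1)\in\cO$, there is no $\delta>0$ with $\n^2U^t+g\geq\delta g$ for all $t$.
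\end{proposition}

\begin{proof}
Suppose that there is one. Let $\gamma$ be as in Proposition \ref{law}. For small $s\leq s_0$, put $\theta=s+(1-3s)t$ and
\[
w^t=\frac1s\int_\theta^{\theta+s}U^{t'}\,dt',\qquad f=\dot w=\frac{1-3s}{s}\,(U^{\theta+s}-U^\theta).
\]
Then $w$ is convex in $t$, $f$ is Lipschitz, and $|w-U|\leq Cs$. Using (U3), we fix $s$ so that (i) and (ii) hold.

We claim that near each $(x,t)$ there is a smooth vector field $V$ on $M$ with $\dot f+Vf\leq\gamma$ almost everywhere. If $\p U^\theta(x)$ meets $\p U^{\theta+s}(x)$, then $U(x,\cdot)$ is affine by Lemma \ref{affine}. By convexity in $t$, the time derivative of $U$ is then uniformly close to a constant on $B\times[s,1-s]$, for a small ball $B$ around $x$. So $V=0$ works. If the two sets are disjoint, a tangent vector separates them strictly. Because the graph of $\p U$ is closed, a smooth extension $e$ of this vector satisfies $ef\leq-c<0$ almost everywhere near $(x,t)$. A large multiple of $e$ works.

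A partition of unity gives a global time-dependent field with $\dot f+Vf\leq\gamma$ almost everywhere. By Fubini's theorem, (iii) holds on almost every integral curve, and by continuity it holds on all of them. This contradicts Proposition \ref{law}.
\end{proof}

\subsection{The flat case}

We use the partial Legendre transform, as in \cite{Gd,GP2}.

\begin{proposition}\label{flat}
The estimate in Theorem \ref{th1}{\rm(a)} holds.
\end{proposition}

\begin{proof}
By Bieberbach's theorem, we may lift everything to lattice periodic functions on $\R^n$. Let $v(\cdot,t)$ be the Legendre transform of $\frac12|x|^2+u_\e(\cdot,t)$. Then $v-\frac12|y|^2$ is periodic, $D^2v=(I+D^2u_\e)^{-1}$, and
\begin{equation}\label{Leg}
\ddot v+\e\det D^2v=0,
\end{equation}
where $D$ denotes differentiation in the space variables.

Consider the data $(\sigma u^0,\sigma u^1)$ for $0\leq\sigma\leq1$. Note that $\lambda\leq1$, as one sees at a maximum point of $u^0$. So at $t=0,1$ we have $bI\leq D^2v\leq\lambda^{-1}I$ and $|D^3v|^2\leq B$, with $b>0$ and $B$ independent of $\sigma$. Suppose that for some $\sigma$,
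\begin{equation}\label{boot}
\tfrac b2I\leq D^2v\leq2\lambda^{-1}I,\qquad|D^3v|^2\leq B+1\qquad\text{for all }(y,t).
\end{equation}
Let $L=\p_t^2+\e\,(\operatorname{cof}D^2v)^{ij}\p_i\p_j$. Differentiating \eqref{Leg} twice gives $|Lv_{ee}|\leq C\e$ for each unit vector $e$. Differentiating it three times gives $|LD^3v|\leq C\e(|D^4v|+1)$, and therefore
\[
L|D^3v|^2\geq\e\,(c|D^4v|^2-C|D^4v|-C)\geq-C\e .
\]
The constants depend only on $n,b,\lambda,B$. Since $L(t(1-t))=-2$, the maximum principle yields
\begin{equation}\label{better}
(b-C\e)I\leq D^2v\leq(\lambda^{-1}+C\e)I,\qquad|D^3v|^2\leq B+C\e .
\end{equation}
For small $\e$, this improves \eqref{boot} strictly. Now \eqref{boot} holds at $\sigma=0$, where $u_\e=\frac\e2t(t-1)$. The solution depends continuously on $\sigma$ in $C^\infty$, by uniqueness and the implicit function theorem. Hence \eqref{better} holds at $\sigma=1$, and the estimate follows.
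\end{proof}

\section{The Donaldson equation and the remaining constraints}

For the Donaldson equation, the sets $F_{x,p}$ are half-spaces bounded by a level set of the trace. Any other constraint lies in such a half-space after a linear change of coordinates. This leads to a single construction for all of them.

\begin{proposition}\label{Dsaddle}
If $F_0=F_{x_0,p_0}$ is not a translate of $\cP$, then $(x_0,p_0)$ carries a saddle.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the convex cone of symmetric tensors $a$ for which $X\mapsto a^{ij}X_{ij}$ is bounded below on $F_0$. By (G1), its elements are nonnegative. For each $\xi\neq0$, (G3) and the Hahn-Banach theorem give some $a\in\mathcal B$ with $a(\xi,\xi)>0$. Hence any $a$ in the relative interior of $\mathcal B$ is positive definite. For such $a$, the infimum over $F_0$ is attained at some $X_0$ \cite[Theorem 23.4 and Corollary 23.5.3]{R}. Take normal coordinates at $x_0$, followed by a linear change which makes $a$ the identity. Then
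\begin{equation}\label{trace}
\operatorname{tr}(X-X_0)\geq0\quad\text{for all }X\in F_0 .
\end{equation}

Since $X_0+\cP\subset F_0$ and the two sets differ, there is $X_0+B\in F_0$ such that $B$ has a negative eigenvalue. By adding a positive definite matrix, we can arrange that $X_0+B$ is interior to $F_0$, and that $B$ has one negative and $n-1$ positive eigenvalues. Define
\[
q^0=p_0\cdot y+\tfrac12(X_0+B)(y,y),\qquad q^1=p_0\cdot y+\tfrac12(X_0+\eta I)(y,y).
\]
For small $\eta>0$, conditions (S1) and (S2) hold, and the function
\[
b(z)=\tfrac12\min(B(z,z),\eta|z|^2)
\]
has negative mean on the unit sphere. Hence there is a smooth function $\psi$ on the closed unit ball with
\[
\Delta\psi<0,\qquad\psi\geq b\ \text{ on the sphere},\qquad\psi(0)<0 .
\]
To obtain it, extend harmonically a smooth majorant of $b$ with negative mean, and add a small multiple of $1-|z|^2$.

Suppose that (S3) fails for a subsolution $v$, and set
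\[
v_r(z)=r^{-2}\big(v(rz)-rp_0\cdot z\big)-\tfrac12X_0(z,z).
\]
Then $v_r\leq b$ and $v_r(0)=0$, so $v_r-\psi$ has an interior maximum at some point $z_r$. The corresponding test function for $v$ at $rz_r$ has gradient $p_0+O(r)$ and covariant Hessian $X_0+D^2\psi(z_r)+O(r)$. Letting $r\to0$ along a subsequence, we find a point $z$ of the closed ball with $X_0+D^2\psi(z)\in F_0$. Since $\Delta\psi(z)<0$, this contradicts \eqref{trace}.
\end{proof}

\section{Proof of the main theorems}

\noindent\emph{Proof of Theorem \ref{th3}.} By Propositions \ref{MAsaddle} and \ref{Dsaddle}, each point satisfying (a) or (b) carries a saddle. The theorem follows from Propositions \ref{accel} and \ref{strategy}.

\medskip
\noindent\emph{Proof of Theorem \ref{th1}.} Part (a) is Proposition \ref{flat}. For (b), we compute the curvature of a constraint $D^2u+\chi\geq0$, where $D$ is a torsion-free connection with Christoffel symbols $\Gamma^l_{ij}$. Here $A_{ij}=\chi_{ij}-\Gamma^l_{ij}p_l$, and \eqref{curv} gives
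\begin{equation}\label{Rform}
\cR_{ijk}=D_k\chi_{ij}-D_j\chi_{ik}-R^l{}_{ikj}\,p_l,
\end{equation}
where $R^l{}_{ikj}=\p_k\Gamma^l_{ij}-\p_j\Gamma^l_{ik}+\Gamma^l_{km}\Gamma^m_{ij}-\Gamma^l_{jm}\Gamma^m_{ik}$ is the curvature tensor of $D$.

Take $D=\n$ and $\chi=g$. At a point $x$ where $g$ is not flat, $\cR(x,p)\neq0$ for all $p$ outside a proper subspace. The fibers of $\cU$ are open and nonempty. So by Theorem \ref{th3}, $\cO$ is nonempty, and it is dense if the points where $g$ is not flat are dense. For data in $\cO$, the acceleration of $u_\e$ satisfies
\[
\max_{M\times[0,1]}\frac{\e}{\det(\n^2u_\e+g)}\geq\alpha(u^0,u^1)>0 .
\]
The statement about $U$ is Proposition \ref{weak}.

\medskip
\noindent\emph{Proof of Theorem \ref{th2}.} The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are immediate.

Assume (3). Each $F_{x,p}$ is a translate of $\cK_x$, so Theorem \ref{th3}(a) shows that $\cK_x=-\chi(x)+\cP$ for some $\chi(x)$. The point $-\chi(x)$ is the only extreme point of $\cK_x$, so it depends smoothly on $x$. By Theorem \ref{th3}(b), the expression \eqref{Rform} vanishes on $\cU$. It is affine in $p$, so $D$ is flat and $D\chi$ is totally symmetric. By the Poincar\'e lemma, $\chi$ is locally a Hessian. This is (4).

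Assume (4), and let $u^0,u^1\in\cH$. The Legendre transform argument which follows is well known, see \cite{Gd,HO}. By a theorem of Shima \cite{Sh0,Sh}, the universal cover of a closed Hessian manifold is affinely isomorphic to a convex domain $\Omega\subset\R^n$. On $\Omega$ we have $\chi=D^2\Psi$ for some $\Psi$. The functions $\Psi^j=\Psi+u^j$ have positive Hessians, which define complete metrics. So a segment ending at a point of $\p\Omega$ has infinite length, and by the Cauchy-Schwarz inequality the derivative of $\Psi^j$ along it tends to $+\infty$. Thus $\Psi^j$ is of Legendre type \cite[Lemma 26.2]{R}.

By \cite[Theorem 26.5]{R}, the conjugate $v^j$ of $\Psi^j$ is also of Legendre type, and $D\Psi^j$ maps $\Omega$ bijectively onto the interior $\Omega^*$ of the domain of $v^j$. This set does not depend on $j$, because $\Psi^1-\Psi^0$ is bounded. The function $v^t=(1-t)v^0+tv^1$ is smooth and of Legendre type on $\Omega^*$, with positive Hessian, and it differs from $v^0$ by a bounded function. Its conjugate $\Psi^t$ is therefore smooth on $\Omega\times[0,1]$, with $D^2\Psi^t>0$.

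Each deck transformation is affine, and it changes $\Psi$, $\Psi^0$ and $\Psi^1$ by the same affine function. It changes $\Psi^t$ by that function too, so $u^t=\Psi^t-\Psi$ descends to a smooth path in $\cH$. The equation $\ddot v=0$ is equivalent to $\ddot u=(D^2u+\chi)^{-1}(d\dot u,d\dot u)$. This proves (1).

\medskip
\noindent\emph{Proof of Theorem \ref{th4}.} The three constraints are $n+\Delta u\geq0$, $\omega_u\geq0$ and $S_u\in\overline\Gamma_k$. In each case $F_{x,p}$ is a translate of a closed convex cone which contains $\cP$ strictly, and on which the trace is nonnegative. This gives (G1), (G3) and condition (a) of Theorem \ref{th3} at every point.

Condition (G2) is clear in the first two cases. In the third,
\[
S_u=S_0+\n^2u-\big(\tfrac12|du|^2g-du\otimes du\big).
\]
The last term is quadratic in $du$, and its eigenvalues are $\frac12|du|^2(-1,1,\dots,1)$. It lies in $\overline\Gamma_k$ when $2k\leq n$, and (G2) follows.

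The quantity $V_u$ becomes an affine function of $s$ when $\n^2u$ is replaced by $\n^2u-s\,\xi\otimes\xi$, and its zero is the value of $s$ at which the constraint is first saturated. So each of the equations \eqref{Deq}--\eqref{GSeq} says that the acceleration equals $\e/V_u$. By Theorem \ref{th3}, the set $\cO$ is open and dense, and for data in $\cO$ we obtain $\min V_u\leq\e/\alpha(u^0,u^1)$. \qed

\end{document}
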